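# Steering any number of vortex-bright solitons with one uniform force

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniform force on the bright component is known to guide one vortex-bright soliton in a disk. We prove, in the point-vortex model, that the same force controls any number of them. In every smooth simply connected trap, any configuration can be carried exactly to any other by switching an arbitrarily weak force between five values. The solitons may be identical, and all cores but one may be empty. For one filled core we also derive the driven law of motion rigorously from the coupled Gross-Pitaevskii equations in a large trap, under an explicit binding condition. This gives a steering theorem for the field equations themselves.

## I. Introduction

A vortex in one component of a Bose-Einstein condensate can hold atoms of a second component in its core. The resulting vortex-bright (VB) soliton was seen in the earliest vortex experiments [1] and is robust [2]. A potential acting only on the bright atoms pushes on the core, and the vortex responds through the Magnus force [3]. Such vortices are commonly described by the massive point-vortex model [4], whose small-mass limit is analyzed in Ref. [5].

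Wang [6] found numerically that a uniform force on the bright component shifts the center of precession of a VB soliton in a disk, and used this to guide the soliton. That work treats one soliton in one geometry, with a phenomenological linear theory containing a fitted coefficient. It leaves several solitons and asymmetric traps open, and suggests giving each soliton its own force.

The closest results for many vortices use stronger controls. Dorsz and Glass [7] steer point vortices in the plane by prescribing the path of an extra vortex. Ammari, Hmidi and Yang [8] steer them in a bounded domain by choosing a function on part of the boundary. Neither imposes a bound on the control. Rigorous vortex laws for the one-component Gross-Pitaevskii (GP) equation are given in Refs. [9,10].

Our main purpose is to show that one weak uniform force suffices for any number of solitons. This may be surprising, since the force gives identical solitons identical drift velocities. The wall is what distinguishes them. Our second purpose is to prove the driven law of motion at fixed couplings and fixed bright atom number, including the values used in Ref. [6].

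Section II defines the models. Section III states and proves the results, and Sec. IV lists what remains open.

## II. Theoretical setup

We use the units of Ref. [6], with background density 1, and identify the plane with $\mathbb C$. A dot denotes the real scalar product. The trap is $R\Omega$, where $\Omega$ is bounded, smooth and simply connected. Set $\varepsilon=1/R$, measure lengths in units of $R$ and times in units of $R^2$, and write the force as $F=\varepsilon f(t)$. The vortex field $u$ and the bright field $v$ obey

$$
\begin{aligned}
i\partial_tu&=-\tfrac12\Delta u+\varepsilon^{-2}\big[g_{11}(|u|^2-1)+g_{12}|v|^2\big]u,\\
i\partial_tv&=-\tfrac12\Delta v+\varepsilon^{-2}\big[g_{12}|u|^2+g_{22}|v|^2-f\cdot x\big]v,
\end{aligned}\tag{1}
$$

with $g_{11},g_{12}>0$ and $g_{22}\ge0$. We idealize the wall by $\partial_nu=0$ and $v=0$. For piecewise constant $f$, global $H^2$ solutions exist by the argument of Ref. [11].

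The observables are the current $J(u)=\mathrm{Im}(\bar u\nabla u)$, the vorticity $\omega=\operatorname{curl}J(u)$, and the bright density $\rho=\varepsilon^{-2}|v|^2$. The bright atom number $M=\int\rho$ is conserved. The energies are

$$
G=\int\tfrac12|\nabla u|^2+\frac{g_{11}}{2\varepsilon^2}(1-|u|^2)^2,\qquad
E=G+\int\tfrac12|\nabla v|^2+g_{12}|u|^2\rho+\frac{g_{22}}2|v|^2\rho .\tag{2}
$$

We write $G(A)$ and $E(A)$ for the integrals over a set $A$. While $f$ is constant, $E-\int f\cdot x\,\rho$ is conserved.

In the point-vortex model, $N$ vortices have charges $q_j=\pm1$ and carry $m_j\ge0$ bright atoms. Their configuration $z=(z_1,\dots,z_N)$ lies in the connected set $X\subset\Omega^N$ of distinct points. Let $\phi$ map $\Omega$ conformally onto the unit disk, and put $\phi_j=\phi(z_j)$. The Kirchhoff-Routh energy is $\pi W$, where

$$
W(z)=\sum_j\log\frac{1-|\phi_j|^2}{|\phi'(z_j)|}+\sum_{j<k}q_jq_k\log\Big|\frac{1-\phi_j\bar\phi_k}{\phi_j-\phi_k}\Big|^2 .\tag{3}
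$$

The driven law of motion is

$$
\dot z_j=V_j(z)+\frac{iq_jm_j}{2\pi}f(t),\qquad V_j=-iq_j\frac{\partial W}{\partial\bar z_j}.\tag{4}
$$

For constant $f$ it conserves $\pi W-\sum_jm_jf\cdot z_j$.

The field $V$ is real analytic and divergence free on $X$. Since $\phi$ is smooth up to the wall with $\phi'\ne0$, the velocity $V_j$ stays bounded unless $z_j$ approaches another vortex or the wall. If no further vortex approaches the same point, then

$$
V_j=\frac{iq_k}{\bar z_j-\bar z_k}+O(1)\quad\text{at an interior encounter with }z_k,\tag{5}
$$

$$
V_j=\frac{iq_j\nu+o(1)}{2d}\quad\text{at distance }d\text{ from a wall point with outward normal }\nu.\tag{6}
$$

We also need the energy of a core holding $m$ atoms. With $\varepsilon=1$ and polar angle $\vartheta$, define

$$
\mathcal E(m)=\inf\Big\{E(B_L)-\pi\log L:\ L>0,\ \ (u,v)=(e^{i\vartheta},0)\text{ on }\partial B_L,\ \ \int|v|^2=m\Big\},\tag{7}
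$$

and let $h(m)=\mathcal E(m)-\mathcal E(0)\ge0$.

The radial empty vortex $u_0$ has renormalized energy $\mathcal E(0)$. Up to symmetries, it is the only nonconstant entire solution that minimizes $G$ under compactly supported changes [12]. Its energy is $\pi\log(C_0\sqrt{2g_{11}})$ with $C_0\approx1.464$ [13]. Let $\lambda_0<g_{12}$ be the lowest eigenvalue of $-\frac12\Delta+g_{12}|u_0|^2$. Finally, we use the inequality [14]

$$
\int|v|^4\le N_T^{-1}\int|v|^2\int|\nabla v|^2,\qquad N_T=5.85.\tag{8}
$$

## III. Results

We state the two theorems first, then give the analysis, and finally apply them to engineering.

### A. Basic properties of the driven dynamics

**Theorem 1.** *Let $N\ge1$, let the $m_j$ be not all zero, and let $f_0>0$. For any $z^{\rm in},z^{\rm fin}\in X$ there is a force with values in $\{0,\pm f_0,\pm if_0\}$ and finitely many switches that carries the solution of Eq. (4) from $z^{\rm in}$ exactly to $z^{\rm fin}$ within $X$.*

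The vortices are labeled, so every permutation can be realized. The condition on the $m_j$ is clearly necessary. The wall is needed too: in the whole plane, the differences $z_j-z_k$ of identical solitons evolve independently of $f$.

For the GP equations we fill only the first core. Let $\|\cdot\|_*$ be the norm dual to Lipschitz functions vanishing on the wall. A family of states indexed by $\varepsilon\to0$ is *well prepared at* $z\in X$ if

$$
\Delta_z:=\Big\|\omega-2\pi\sum_jq_j\delta_{z_j}\Big\|_*+\int|x-z_1|\rho\to0,\qquad E\le E_\varepsilon+\pi W(z)+o(1),\tag{9}
$$

where $E_\varepsilon=\pi N\log(1/\varepsilon)+N\mathcal E(0)+h(M)$. Such states exist. One inserts rescaled near-minimizers of Eq. (7) in small disks about the $z_j$, uses the pure phase of the point-vortex flow outside, and lets the disks shrink slowly.

Define

$$
\kappa=\frac{g_{22}}{N_T},\qquad 
\mu=\frac{h(M)}M+\frac\pi2\Big[\frac{\log(1+\kappa M)}M-\frac\kappa{1+\kappa M}\Big].\tag{10}
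$$

We will see that $\mu$ bounds the chemical potential of the bright atoms. Set $\lambda_*=g_{12}$ if $N=1$, and $\lambda_*=\lambda_0$ if $N\ge2$. This is the lowest level available to an atom that leaves the filled core.

**Theorem 2.** *Let $f$ be piecewise constant on $[0,T]$. Let $z(t)\in X$ solve Eq. (4) with $(m_1,\dots,m_N)=(M,0,\dots,0)$. Assume*

$$
M(g_{12}^2-g_{11}g_{22})\le N_Tg_{11},\qquad \max|f|\operatorname{diam}\Omega<\lambda_*-\mu .\tag{11}
$$

*Then solutions of Eq. (1) that start well prepared at $z(0)$ are well prepared at $z(t)$ for every $t\le T$, and $\Delta_{z(t)}\to0$ uniformly in $t$.*

In Sec. III C we verify condition (11) in three cases:

- **(a)** $N=1$, with the values $(g_{11},g_{12},g_{22})=(3,2,1)$ and $M=5.9543$ of Ref. [6], whenever $|f|\operatorname{diam}\Omega\le0.17$.
- **(b)** $N=1$, any couplings, and sufficiently small $M$ and $f$. This includes Manakov couplings.
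- **(c)** Any $N$, $g_{11}$ and $g_{12}$, any $0<M\le N_Tg_{11}/g_{12}^2$, and sufficiently small $g_{22}$ and $f$.

### B. Theoretical analysis of controllability

The idea is that a vortex close to the wall runs along it much faster than the others move. This produces a direction of motion for that vortex separately. Steps 1–4 show that all $2N$ directions arise if time may also run backward. Step 5 uses recurrence to remove the backward motion.

For $b\in\mathbb R^N$ and $w\in\mathbb C$, write $bw=(b_1w,\dots,b_Nw)$. Let $e_j$ be the coordinate vectors and $b^0=(q_1m_1,\dots,q_Nm_N)$.

An *orbit* of a family of vector fields is the set reached from one point by following them in both time directions. For an analytic family, each orbit is a connected immersed analytic submanifold. Its tangent spaces are spanned by the fields and their iterated Lie brackets [15].

Let $O_0$ be an orbit of $\{V,b^0,ib^0\}$. We claim that $\dim O_0=2N$.

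Let $\mathfrak g$ be the Lie algebra of all analytic fields on $X$ tangent to $O_0$, and let $O\supset O_0$ be the orbit of $\mathfrak g$. The two orbits have the same tangent spaces along $O_0$. Hence they have equal dimension, and any analytic field tangent to $O$ lies in $\mathfrak g$.

A constant field $c\in\mathfrak g$ generates translations that preserve $O$ and its tangent spaces. So if $p\in O$ and the segment from $p$ to $p+c$ lies in $X$, then

$$
p+c\in O,\qquad V(p+c)\in T_{p+c}O=T_pO.\tag{12}
$$

Let $\mathcal B$ be the space of $b\in\mathbb R^N$ with $b\mathbb C\subset\mathfrak g$. It contains $b^0$.

**Step 1: one movable vortex suffices.** Suppose $e_j\in\mathcal B$. Starting at $p\in O$, move $z_j$ alone along a polygonal path until $z_j-z_k=de^{i\alpha}$. By Eqs. (5) and (12), $T_pO$ contains

$$\lim_{d\to0}d\,V=ie^{i\alpha}(q_ke_j-q_je_k).$$

As $\alpha$ and $k$ are arbitrary, $T_pO=\mathbb C^N$.

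Now choose a nonzero $b\in\mathcal B$ whose support $K$ is minimal among those contained in $\{j:m_j>0\}$. It remains to show that $K$ has one element.

**Step 2: directions supplied by the wall.** For $p=(z_1,\dots,z_N)\in O$ and $j\in K$, put $\Omega_j=(\Omega-z_j)/b_j$. Let $U$ be the component of $\bigcap_{j\in K}\Omega_j$ containing $0$. Two entries of $p+bw$ coincide for only finitely many $w$. Equation (12) therefore gives $V(p+bw)\in T_pO$ for all other $w\in U$.

For $w\in\partial U$, let $S(w)=\{j\in K:w\in\partial\Omega_j\}$. This is the nonempty set of vortices touching the wall. In any open set meeting $\partial U$, choose $w_0\in\partial U$ with $S=S(w_0)$ minimal. Nearby points of $\partial U$ have $S(w)\subset S$, hence $S(w)=S$.

In a small disk about $w_0$, each $\Omega_j$ with $j\in S$ is connected, meets $U$, and contains no point of $\partial U$. It thus coincides with $U$ there. So $\partial U$ is locally a smooth arc shared by these $\partial\Omega_j$. We call this arc a *face* with *contact set* $S$. We have shown that faces are dense in $\partial U$.

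Approach a collision-free point of a face along its outward normal $\nu$. At distance $d$ from the face, vortex $j\in S$ is at distance $|b_j|d$ from a wall point with normal $\operatorname{sgn}(b_j)\nu$. Multiplying $V$ by $2d$ and using Eq. (6) gives

$$
i\nu\,c_S\in T_pO,\qquad c_S=\sum_{j\in S}\frac{q_j}{b_j}e_j .\tag{13}
$$

We next single out generic points. Only countably many lines contain a straight piece of the wall. Let $\nu\cdot x=\alpha$ and $\nu\cdot x=\alpha'$ range over these lines, and consider the countably many conditions

$$
c_S\mathbb C\subset T_pO,\quad i\nu c_S\in T_pO,\quad \nu\cdot(z_j-z_k)=0,\quad 
\nu\cdot\Big(\frac{z_j}{b_j}-\frac{z_k}{b_k}\Big)=\frac\alpha{b_j}-\frac{\alpha'}{b_k}.\tag{14}
$$

Here $S\subset K$, and $j,k\in K$ in the last condition. Each condition is analytic in $p$. It therefore holds either on all of $O$ or on a closed nowhere dense subset.

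Call $p$ *generic* if every condition in (14) that holds at $p$ holds on all of $O$, and if none of the lines $z_j+i\nu\mathbb R$, $j\in K$, is tangent to the wall. For each $\nu$, tangency confines $\nu\cdot z_j$ to a compact null set by Sard's theorem, whereas $\nu\cdot z_j$ varies along the tangent vector $b\nu$. By Baire's theorem, generic points are dense in $O$.

**Step 3: at a generic point, every contact set equals $K$.** Suppose a face has $S\ne K$. Then $c_S\notin\mathcal B$, by minimality of $K$. If the face had two nonparallel normals, Eq. (13) and genericity would give $c_S\in\mathcal B$. So the face is straight, with normal $\nu$, and $i\nu c_S\in\mathfrak g$.

The boundaries $\partial\Omega_j$, $j\in S$, share this segment, which is an instance of the last condition in (14). Hence

$$
\nu\cdot(z_j/b_j-z_k/b_k)\ \text{ is constant on }O\quad\text{for }j,k\in S.\tag{15}
$$

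Slide the vortices of $S$ along $p+s\,i\nu c_S$ until the first $s_*>0$ at which this line leaves $X$.

No two vortices meet at $s_*$. Suppose that $j\in S$ met $k$. Then $\nu\cdot(z_j-z_k)=0$ at $p$, and hence on $O$. Differentiating along $b\nu$ and $b^0\nu$ gives $b_j=b_k$ and $q_jm_j=q_km_k$, so $q_j=q_k$. If $k$ were in $S$, the two would slide with equal velocities and never meet. Thus $k\notin S$, and the encounter is interior and involves only these two vortices. By Eq. (5), $\nu\cdot(V_j-V_k)$ then diverges. But it vanishes on $O$, since $V$ is tangent to $O$.

The slide therefore ends with some members of $S$ reaching the wall, transversally by genericity. Choose a generic $p'$ close to the sliding configuration just before $s_*$. Its region $U'$ has a face close to $w=0$. The contact set $S'$ of that face lies in $S$. Its normal $\nu'$ is close, up to sign, to the wall normal at an impact point, so it is not parallel to $\nu$. As before, this face is straight and $i\nu'c_{S'}\in\mathfrak g$.

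If $j\in S'$ and $k\in S\setminus S'$, this field changes the quantity in Eq. (15) at the nonzero rate $(q_j/b_j^2)\,\nu\cdot i\nu'$. Hence $S'=S$. But then $i\nu c_S$ and $i\nu'c_S$ both lie in $\mathfrak g$, so $c_S\in\mathcal B$, a contradiction.

**Step 4: $K$ has one element.** At a generic point, a boundary point with minimal $S(w)$ lies on a face. Step 3 thus gives $S(w)=K$ on all of $\partial U$. Since each $\Omega_j$ is connected, $U=\Omega_j$ for every $j\in K$.

Suppose $K$ contains $j\ne k$, and place the origin at the centroid of $\Omega$. Comparing the diameters and centroids of $\Omega_j=\Omega_k$ gives $|b_j|=|b_k|$ and $z_j/b_j=z_k/b_k$. As $z_j\ne z_k$, we get $b_j=-b_k$ and $z_j+z_k=0$. By density, the last relation holds on all of $O$.

Differentiating it along $b^0$ gives $q_jm_j+q_km_k=0$, so $q_j=-q_k$. Differentiating it along the vector (13) gives $q_j/b_j+q_k/b_k=0$, so $q_j=q_k$. This contradiction proves the claim.

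All orbits are therefore open. Since $X$ is connected, it is a single orbit, and the brackets span $\mathbb C^N$ everywhere.

**Step 5: forward time suffices.** We follow the recurrence method of Lobry and Bonnard [16], using two published results:

- If the brackets span everywhere, the set reachable in forward time from any point lies in the closure of its own interior [17].
- In a bounded $C^{2,\alpha}$ domain, the undriven point-vortex system has a global solution for almost every initial configuration [18].

Let $\mathcal C$ be the closure in $X$ of the set reachable from $z^{\rm in}$. It is forward invariant under all five controlled flows, and it is the closure of its interior.

The undriven flow $\Phi_t$ preserves the finite volume of $X$. By Poincaré recurrence, almost every $p$ has times $t_n\to\infty$ with $\Phi_{t_n}p\to p$. For such $p\in\mathcal C$,

$$\Phi_{-t}p=\lim_n\Phi_{t_n-t}p\in\mathcal C$$

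whenever the left side is defined. These points are dense in $\mathcal C$, so $\mathcal C$ is invariant under $-V$ as well.

Alternating short steps of a driven flow and of $-V$ approximates the flows of $\pm b^0$ and $\pm ib^0$. Thus $\mathcal C$ is a union of orbits, and $\mathcal C=X$.

Finally, apply Ref. [17] with time reversed. The points from which $z^{\rm fin}$ can be reached contain an open set. The dense set reachable from $z^{\rm in}$ meets it, which proves Theorem 1. ∎

### C. Binding of the bright component

To pass to the GP equations, we must show that the force does not pull the bright atoms out of the core.

**Lemma 1.** *For $0\le m\le M$,*

$$h(m)\ge h(M)-\mu(M-m).\tag{16}$$

*Moreover, $\liminf_{m\to0}h(m)/m\ge\lambda_0$.*

*Proof.* Take a competitor in Eq. (7) with mass $m\in(0,M)$. Write its value minus $\mathcal E(0)$ as $K_1+P_1+K_2+P_{12}+P_2$. These are the five terms of Eq. (2) in order, with $-\pi\log L-\mathcal E(0)$ included in $K_1$. Dilating $u$ by $\sqrt\theta$, and separately using Eq. (8), gives

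$$
K_1+\theta P_1\ge\tfrac\pi2\log\theta\quad(\theta>0),\qquad P_2\le\kappa mK_2 .\tag{17}
$$

Put $\Lambda=M/m$, $s=(1+\kappa M)/(1+\kappa m)$ and $\tau=\Lambda/s\ge1$. The pair $(u,\sqrt\tau v)(x/\sqrt s)$ has mass $M$, so

$$h(M)\le K_1-\tfrac\pi2\log s+sP_1+\tau K_2+\Lambda P_{12}+\Lambda\tau P_2.$$

Subtract $\Lambda$ times the original value. Since $\Lambda-s=(\Lambda-1)/(1+\kappa m)$ and $\Lambda-\tau=\kappa M(\tau-1)$, the right side becomes

$$
-(\Lambda-1)\Big[K_1+\frac{P_1}{1+\kappa m}\Big]-\frac\pi2\log s+\Lambda(\tau-1)(P_2-\kappa mK_2).
$$

By Eq. (17), this is at most $\frac\pi2[\Lambda\log(1+\kappa m)-\log(1+\kappa M)]$. Taking the infimum over competitors gives

$$
\frac{h(M)+\frac\pi2\log(1+\kappa M)}M\le\frac{h(m)+\frac\pi2\log(1+\kappa m)}m .
$$

Together with $\log s\ge\kappa(M-m)/(1+\kappa M)$, this proves Eq. (16). The case $m=0$ follows from $\mu\ge h(M)/M$.

For the second statement, take competitors within $m^2$ of the infimum as $m\to0$, extended by $(e^{i\vartheta},0)$. Truncation lets us assume $|u|\le1$. Since $h(m)=O(m)$, these $u$ minimize $G$ up to $o(1)$ under compactly supported changes.

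Comparison with the harmonic extension on a disk bounds any sequence of translates of $u$ in $H^1_{\rm loc}$. For a test function $\varphi$, the inequality $G(u+\varphi)-G(u)\ge-o(1)$ passes to weak limits. By Ref. [12], every limit therefore has modulus $1$ or a translate of $|u_0|$.

It follows that $-\frac12\Delta+g_{12}|u|^2\ge\lambda_0-o(1)$ on functions supported in any disk of fixed radius $L$. A quadratic partition of unity removes the support restriction at cost $O(L^{-2})$. Letting $m\to0$ and then $L\to\infty$ finishes the proof. ∎

We now verify cases (a)–(c). The trial states below can be cut off far away at vanishing cost.

**(a)** Take $u=re^{i\vartheta}/\sqrt{r^2+2/3}$ and $v=\sqrt{2M/\pi}/(r^2+2)$. Elementary integrals and $C_0>1.46$ give

$$
h(M)\le\pi\Big[\frac54+\frac12\log\frac32-\log(1.46\sqrt6)\Big]+\Big(\frac16+3-\frac32\log3\Big)M+\frac{M^2}{12\pi}.
$$

At $M=5.9543$ this gives $h(M)/M<1.772$. The second term of Eq. (10) is below $0.053$. Hence $\mu<1.83$, while $\lambda_*=2$. The first condition in (11) reads $M\le17.55$. For comparison, the chemical potential found in Ref. [6] is $1.7563$.

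**(b)** Take $u_0$ and $\sqrt M\varphi_0$, where $\varphi_0$ is the normalized eigenfunction for $\lambda_0$. Then $\mu\le\lambda_0+O(M)<g_{12}$ for small $M$.

**(c)** First let $g_{22}=0$. In the preceding trial state, replace $u_0$ by $(1-s\chi)u_0$, with $\chi\ge0$ a bump function. The vortex energy changes by $O(s^2)$, while the coupling energy decreases linearly in $s$. Thus $h(M)<\lambda_0M$. The same trial state gives $\mu\le h(M)/M+\pi\kappa/2<\lambda_0$ for all small $g_{22}$.

### D. Derivation of the law of motion

We adapt the energy method of Ref. [9], with Lemma 1 controlling the bright atoms. We use the following one-component result [19]. If $G\le C\log(1/\varepsilon)$, then along a subsequence $\omega\to2\pi\sum n_k\delta_{a_k}$ in $\|\cdot\|_*$, with finitely many integers $n_k$. Moreover,

$$
\liminf\big[G(B_\sigma(a_k))-\pi|n_k|\log(\sigma/\varepsilon)\big]\ge-C\tag{18}
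$$

for all small $\sigma$, with $C$ independent of $\sigma$.

For $a\in X$, let $J_a$ be the divergence-free flow tangent to the wall with curl $2\pi\sum q_j\delta_{a_j}$. Put $\Omega_\sigma=\Omega\setminus\bigcup_jB_\sigma(a_j)$. We need two classical identities [9]:

$$
\frac12\int_{\Omega_\sigma}|J_a|^2=\pi N\log\frac1\sigma+\pi W(a)+O(\sigma),\tag{19}
$$

$$
\int J_a\otimes J_a:\nabla\xi=2\pi\sum_jq_jV_j(a)\cdot\nabla\chi(a_j).\tag{20}
$$

Here $\chi\in C_c^\infty(\Omega)$ is affine near each $a_j$, and $\xi=(\partial_2\chi,-\partial_1\chi)$.

Fix $\lambda$ with $\mu+\max|f|\operatorname{diam}\Omega<\lambda<\lambda_*$. If $N\ge2$, Lemma 1 gives $m_*>0$ such that $h(m)\ge\lambda m$ for $m\le m_*$.

Let $\mathcal D\ge0$ be the integrand of $E$ with $\nabla u$ replaced by $\nabla u-iJ_au$. It measures the departure from the point-vortex flow.

**Lemma 2.** *Suppose that $\omega\to2\pi\sum q_j\delta_{a_j}$, that $\rho$ converges weakly to a measure $\rho_0$ of mass $M$ on $\overline\Omega$, and that $E\le E_\varepsilon+\pi W(a)+\Sigma+o(1)$. Put $M_j=\rho_0(\{a_j\})$ and $\ell=M-M_1$, and assume $M_j<m_*$ for $j\ge2$. Then, along a subsequence,*

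$$
Y:=\lim_{\sigma\to0}\lim_{\varepsilon\to0}\int_{\Omega_\sigma}\mathcal D+\lambda\sum_{j\ge2}M_j
\quad\text{satisfies}\quad \lambda\ell\le Y\le\Sigma+\mu\ell .\tag{21}
$$

*Proof.* We treat the outer region, the cores and the escaped atoms in turn. The radius $\sigma$ runs over small powers of $1/2$.

*Outer region.* By Eq. (18), $\limsup E(\Omega_\sigma)\le\pi N\log(1/\sigma)+C$. Along a subsequence, $u$ converges weakly in each $H^1(\Omega_\sigma)$ to a map of modulus 1, and $D_\sigma=\lim\int_{\Omega_\sigma}\mathcal D$ exists.

The limiting current has the same circulations as $J_a$. It therefore equals $J_a+\nabla\psi$ for a single-valued $\psi$, with $\frac12\int_{\Omega_\sigma}|\nabla\psi|^2\le D_\sigma$.

Expanding the square in $\mathcal D$ leaves the cross term $\int_{\Omega_\sigma}J_a\cdot\nabla\psi$. This reduces to integrals over the small circles, where $J_a\cdot n$ is bounded and has mean zero. The trace and Poincaré inequalities bound it by $C\sigma\sqrt{D_\sigma}$. With Eq. (19),

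$$
\lim E(\Omega_\sigma)=\pi N\log\frac1\sigma+\pi W(a)+D_\sigma+O\big(\sigma+\sigma\sqrt{D_\sigma}\big).\tag{22}
$$

Hence $D_\sigma$ increases to a finite limit $D$ as $\sigma\to0$. In particular, $\eta_\sigma=D_\sigma-D_{2\sigma}+\sigma^2\to0$.

*Cores.* On the annulus $\sigma<|x-a_j|<2\sigma$, the function $\tilde u=e^{-iq_j\vartheta}u$ has $G$-energy $O(\eta_\sigma)$. Choose a circle of radius $\sigma'\in(\sigma,2\sigma)$ on which its energy density has line integral $O(\eta_\sigma/\sigma)$. On this circle $|\tilde u|\to1$ uniformly, and the phase of $\tilde u$ varies by $O(\sqrt{\eta_\sigma})$.

Between the radii $\sigma'$ and $2\sigma'$, interpolate the modulus linearly to 1 and the phase to a constant. This extends $u$ from $B_{\sigma'}$ at cost $\pi\log2+O(\sqrt{\eta_\sigma})$. Multiply $v$ by a cutoff $\zeta_j$ supported in $B_\sigma(a_j)$ and equal to 1 near $a_j$. This costs $o(1)$, because $\|v\|_2=O(\varepsilon)$.

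After rescaling, a phase shift and possibly conjugation, we have a competitor in Eq. (7). The original energy between $\sigma'$ and $2\sigma$ is at least $\pi\log(2\sigma/\sigma')-O(\sqrt{\eta_\sigma})$. Thus

$$
E(B_{2\sigma}(a_j))\ge\pi\log\frac{2\sigma}\varepsilon+\mathcal E\Big(\int\zeta_j^2\rho\Big)-O(\sqrt{\eta_\sigma})-o(1).
$$

Use Eq. (16) for $j=1$ and $h(m)\ge\lambda m$ for $j\ge2$. Add Eq. (22) at radius $2\sigma$, and let $\varepsilon\to0$ and then $\sigma\to0$. The result is $Y\le\Sigma+\mu\ell$.

*Escaped atoms.* Minimizing over $|u|^2$ gives

$$
\frac{g_{11}}2(1-|u|^2)^2+g_{12}|u|^2|v|^2+\frac{g_{22}}2|v|^4\ge g_{12}|v|^2-\frac{g_{12}^2-g_{11}g_{22}}{2g_{11}}|v|^4 .
$$

Apply this to $\zeta v$, where the cutoff $\zeta$ vanishes on the disks $B_\sigma(a_j)$ and equals 1 on $\Omega_{2\sigma}$. By Eq. (8) and the first condition in (11), the gradient energy absorbs the quartic term. Hence $D_\sigma\ge g_{12}\int\zeta^2d\rho_0$. So $D\ge\lambda(M-\sum_jM_j)$, which is the bound $Y\ge\lambda\ell$. ∎

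*Proof of Theorem 2.* The conclusion reproduces the hypothesis at later times, so we may subdivide $[0,T]$. We can thus assume that $f$ is constant and $|z_j(t)-z_j(0)|<r$, where the disks $B_{4r}(z_j(0))$ are disjoint and lie in $\Omega$.

Let $\chi_j(x)$ be smooth, equal to $x$ on $B_{2r}(z_j(0))$, and supported in $B_{3r}(z_j(0))$. Let $\mathcal A$ be the union of the annuli between these radii. Define approximate positions by

$$
y_j(t)=\frac{q_j}{2\pi}\int\chi_j\operatorname{curl}\big(J(u)+J(v)\big).
$$

Let $T_\varepsilon$ be the first time at which $\Delta_{z(t)}$ reaches a small fixed number $\eta$, or $T$ if it never does. Energy conservation for Eqs. (1) and (4) gives

$$
E(t)\le E_\varepsilon+\pi W(z(t))+\int f\cdot(x-z_1(t))\,\rho+o(1).\tag{23}
$$

Take any times $t_\varepsilon\le T_\varepsilon$. Along a subsequence, $z(t_\varepsilon)\to z$, and $\rho$ and $\omega$ converge. By Eqs. (18) and (23), the limiting vorticity has $\sum|n_k|\le N$. For small $\eta$ it must therefore equal $2\pi\sum q_j\delta_{a_j}$ with $|a_j-z_j|<r/2$. Small $\eta$ also ensures $M_j<m_*$ for $j\ge2$. Since $\|J(v)\|_1\le\|v\|_2\|\nabla v\|_2\to0$, we have $y(t_\varepsilon)\to a$.

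By Eq. (23), Lemma 2 applies with $\Sigma=C|a-z|+|f|(\operatorname{diam}\Omega)\,\ell$. Our choice of $\lambda$ then gives $D+\ell\le C|a-z|$. The times were arbitrary, and $|J_a-J_z|\le C|a-z|$ on $\mathcal A$. So, uniformly on $[0,T_\varepsilon]$,

$$
\Delta_{z(t)}+\int_{\mathcal A}\big(|\nabla u-iJ_zu|^2+|\nabla v|^2\big)\le C|y-z|+o(1).\tag{24}
$$

Let $\chi$ be a Cartesian component of $\chi_j$, with $\xi$ as in Eq. (20). In the balance of total momentum, all interaction terms form a gradient and drop out against $\xi$. What remains is

$$
\frac d{dt}\int\chi\operatorname{curl}\big(J(u)+J(v)\big)=\int\mathrm{Re}(\nabla\bar u\otimes\nabla u+\nabla\bar v\otimes\nabla v):\nabla\xi+\int\rho\,f\cdot\xi .
$$

Expand $\nabla u$ about $iJ_zu$ on $\mathcal A$, and use $|u|^2\to1$ in $L^2$. By Eq. (20), the leading term and the force term reproduce the corresponding component of $2\pi q_j\dot z_j$ in Eq. (4). The quadratic remainder and the error in the force term are bounded by Eq. (24). The only other term is

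$$\int\Xi\cdot\big(J(u)-J_z\big),\qquad \Xi=(\nabla\xi+\nabla\xi^{T})J_z .$$

The field $\Xi$ is smooth in $x$ and $t$. Write $\Xi=\nabla\psi_1+\nabla^\perp\psi_2$ with $\psi_2=0$ on the wall. After integration by parts, the $\psi_2$ part is $O(\Delta_{z(t)})$. For the other part, $\int J_z\cdot\nabla\psi_1=0$, and the continuity equation gives

$$
\int J(u)\cdot\nabla\psi_1=\frac d{dt}\int\psi_1(|u|^2-1)-\int\partial_t\psi_1\,(|u|^2-1).
$$

The time integral of this expression is $o(1)$. Altogether,

$$|y(t)-z(t)|\le C\int_0^t|y-z|\,ds+o(1).$$

Gronwall's inequality gives $y-z\to0$ uniformly on $[0,T_\varepsilon]$. By Eq. (24), $\Delta_{z(t)}\to0$ uniformly as well, so $T_\varepsilon=T$ for small $\varepsilon$. Equation (23) now yields the energy condition in Eq. (9). ∎

### E. Engineering VB dynamics

**Steering the condensate.** Theorem 1 allows arbitrarily weak forces, so its schedule can be chosen to satisfy condition (11). Combining the two theorems gives the following.

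**Corollary 1.** *Assume the first condition in (11) and $\mu<\lambda_*$, as in cases (a)–(c). For any $z^{\rm in},z^{\rm fin}\in X$ there is a five-valued schedule $f(t)$, independent of $\varepsilon$, under which Eq. (1) carries every family well prepared at $z^{\rm in}$ to one well prepared at $z^{\rm fin}$.*

In case (c), one driven VB soliton thus places itself and any number of empty vortices at chosen positions. The error, relative to the trap size, tends to zero as $R\to\infty$.

**Core inertia.** In our units, the massive model of Ref. [4] with the force included reads

$$
\varepsilon^2m_j\ddot z_j=2\pi iq_j(\dot z_j-V_j)+m_jf .\tag{25}
$$

**Corollary 2.** *Fix the data of Theorem 1 and a bound on the initial velocities. For all small $\varepsilon$, a five-valued force carries the positions in Eq. (25) exactly from $z^{\rm in}$ to $z^{\rm fin}$.*

*Proof.* The construction in Ref. [17] gives a schedule starting at $z^{\rm in}$ whose endpoint is a local diffeomorphism of $2N$ of its durations. Append a schedule from that endpoint to $z^{\rm fin}$, using Theorem 1. Varying the $2N$ durations now covers a neighborhood of $z^{\rm fin}$ diffeomorphically.

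We compare the two models by a standard small-mass estimate (see also Ref. [5]). Put $w_j=\dot z_j-V_j-iq_jm_jf/2\pi$, which vanishes for empty cores. For filled cores, between switches,

$$\dot w_j=\frac{2\pi iq_j}{\varepsilon^2m_j}w_j-\frac{dV_j}{dt}.$$

The first term does not change $|w_j|$, and the jumps at the switches are bounded. So $w$ stays bounded, uniformly in $\varepsilon$, while $z$ remains near the reference path. Integrating Eq. (25) gives $\int_0^tw_j\,ds=O(\varepsilon^2)$.

By Gronwall's inequality, the paths and the endpoint maps of the two models differ by $O(\varepsilon^2)$. Brouwer's theorem then supplies durations that reach $z^{\rm fin}$ exactly. ∎

**One soliton in a disk.** Here $V=iqz/(1-|z|^2)$. In unscaled units, the force that pins the soliton at $\mathbf r$ is

$$\mathbf F=-\frac{2\pi\,\mathbf r}{M(R^2-r^2)}.$$

Theorem 2 therefore identifies the two coefficients of Ref. [6] as $\beta=2\pi/R^2$ and $\gamma=1/2\pi$ for large $R$.

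A soliton starting at the center reaches a largest distance $r$ given by $\pi\log(1-r^2/R^2)+M|F|r=0$. With the effective radius $R=37.72$ and $|F|=0.005$ of Ref. [6], this gives $r=12.70$, against the reported $12.6435$. This force exceeds the bound in case (a), so the comparison is only a consistency check.

Table I compares Theorem 1 with the closest earlier results. The stronger controls of Refs. [7,8] allow a prescribed transfer time, which we do not claim.

**Table I.** Control results in point-particle models.

| Work | Vortices | Domain | Control | Outcome |
|---|---|---|---|---|
| Ref. [6] | One | Disk, linear theory | Uniform force | Guiding and pinning |
| Ref. [7] | Any number | Plane | Path of an extra vortex, no bound | Exact transfer in any time |
| Ref. [8] | Any number | Bounded | Boundary function, no bound | Exact tracking |
| Theorem 1 | Any number | Smooth, simply connected | Uniform force, five values, arbitrarily weak | Exact transfer |

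## IV. Conclusions and Future Challenges

In the point-vortex model, one weak uniform force controls all $2N$ coordinates of a vortex configuration if and only if some core is filled. This holds in every smooth simply connected trap and survives small core inertia. For one filled core, and under condition (11), both the law of motion and the steering result follow from the coupled GP equations.

Several questions remain. With two or more filled cores, our results concern Eqs. (4) and (25) only, since a GP proof would have to control tunneling between the cores. Theorem 2 uses an idealized wall and gives no convergence rate, and for $N\ge2$ we verified its hypothesis only for small $g_{22}$. Finally, the recurrence argument gives neither an explicit schedule nor a bound on its duration. Both would be needed for an experiment.
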